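# None, One, Many: The Equations That Stop a Monad from Distributing over Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributive law over the delay monad combines a computational effect with general recursion. Møgelberg and Zwart proved that a monad with a commutative idempotent binary operation has no such law over the guarded delay monad. We determine every finite system of equations that can replace their hypothesis. A system rules out a law if and only if it has no solution in an explicit class of polynomials over the semiring $\{0,1,\omega\}$. In particular, every idempotent system that projections cannot satisfy rules out a law.

For individual monads, we give exact criteria for laws that only count steps, for flat idempotent theories and for semimodules, and we prove that existence of a law is undecidable in general. We also find the corresponding obstructions for the coinductive delay monad.

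## 1. Introduction

Functions in type theory are total, so programs that may loop have to be represented indirectly. Capretta's delay monad [Cap05] represents them by the coinductive type $DX\simeq X+DX$, whose elements take a possibly infinite number of steps before returning a value. The guarded version $D^\kappa X\simeq X+\triangleright^\kappa D^\kappa X$ places each step under Nakano's later modality [Nak00]. Quantifying over the clock $\kappa$ recovers $D$ from $D^\kappa$ [AM13].

Suppose the other effects of a program are described by a monad $T$. A distributive law $TD^\kappa\to D^\kappa T$ then makes $D^\kappa T$ a monad with both kinds of effect. Møgelberg and Zwart [MZ25] asked which $T$ admit such a law. They constructed one whenever $T$ is presented by *balanced* equations, in which each variable occurs equally often on the two sides. Their main no-go theorem [MZ25, Theorem 6.6] says that none exists if $T$ has an operation satisfying
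$$x*x=x,\qquad x*y=y*x. \tag{1.1}$$
To our knowledge, this is the strongest general negative result so far. It does not cover groups or state, and it leaves open whether commutativity is needed.

### Finding All the Obstructions

Call a finite system of equations *forbidden* if no monad with operations satisfying it distributes over $D^\kappa$. Thus (1.1) is forbidden. Our main result, Theorem 5.5, identifies all forbidden systems.

Let $\mathbf 3=\{0,1,\omega\}$ be the semiring obtained from $\mathbb N$ by identifying all numbers greater than one. Call an operation on $\mathbf 3$ *admissible* if it is a sum of variables and of non-constant monomials with coefficient $\omega$. We prove:

> A finite system is forbidden if and only if it has no model on $\mathbf 3$ by admissible operations. Moreover, there is a single monad $K$ that distributes over $D^\kappa$ and satisfies every system that is not forbidden.

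So being forbidden is decidable, and no further no-go theorem with a finite equational hypothesis is possible. For idempotent systems, the criterion asks only whether projections satisfy the equations.

A particular monad may avoid all forbidden systems and still have no law, so we also study monads one at a time. An algebraic monad has a law under which delays never change results if and only if it has a presentation that is balanced up to positive integer weights. For flat idempotent theories, and for semimodules over commutative semirings with decidable zero and invertibility tests, we characterise the existence of arbitrary laws. For finitely presented theories in general, we show that no algorithm can do so.

Finally, we turn to the coinductive monad $D$. There, Mal'cev operations are an obstruction. This excludes a law $\mathcal CD\to D\mathcal C$ for the continuation monad $\mathcal C$ with any discrete answer type, a case left open in [MZ25, Section 4].

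## 2. Monads, Equations and Delay

We reason informally in Clocked Cubical Type Theory (CCTT) [BKMV22], with the conventions of [MZ25, Section 3]. In particular, a *set* is a clock-irrelevant hset, and monads are monads on these sets. The one result stated for classical sets is Theorem 7.3.

### 2.1. Operations and Systems

An *$n$-ary operation* of a monad $T$ is an element of $T(n)$, the free algebra on $x_1,\dots,x_n$. It acts on every $T$-algebra, and homomorphisms commute with it. We call $T$ *algebraic* if it is the free model monad of a possibly infinite equational theory with operations of finite arity. Free models of such theories on sets are again sets [MZ25, Proposition 3.4]. Monads need not be algebraic unless we say so.

**Definition 2.1.** A *system* is an equational theory with finitely many operation symbols and equations. A monad $T$ *satisfies* it if the symbols can be interpreted by operations of $T$ so that the equations hold in all $T$-algebras. A system is

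- *idempotent* if it contains $\sigma(x,\dots,x)=x$ for every symbol $\sigma$;
- *trivial* if it has a two-element model in which every symbol is a projection.

### 2.2. The Delay Monads

An element of $D^\kappa X$ is either a *value* $\mathsf{now}\,a$ or a *step* $\mathsf{step}^\kappa d$, where $d:\triangleright^\kappa D^\kappa X$. We put $\delta y=\mathsf{step}^\kappa(\lambda\alpha.\,y)$ and write $\infty$ for the divergent element, so that $\infty=\delta\infty$. The Kleisli extension of $h:X\to D^\kappa Y$ is given by
$$h^*(\mathsf{now}\,a)=h(a),\qquad h^*(\mathsf{step}^\kappa d)=\mathsf{step}^\kappa(\lambda\alpha.\,h^*(d[\alpha])).$$
It maps steps to steps and $\infty$ to $\infty$.

Guarded recursion allows us to assume $\triangleright^\kappa Q$ when proving $Q$. Tick irrelevance implies that $\mathsf{step}^\kappa d=\delta(d[\alpha])$ after a tick $\alpha$.

The coinductive delay monad is $DX=\forall\kappa.\,D^\kappa X$, and we use the same terminology for it. For $k\in\mathbb N$ and $y\in DX$, we write $k+y$ for $y$ preceded by $k$ steps. Evaluation $\mathsf{ev}_\kappa:DX\to D^\kappa X$ maps $1+y$ to $\delta(\mathsf{ev}_\kappa y)$.

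The set $C=D1$ of *conatural numbers* contains $\mathbb N$, by identifying $k$ with $k+\mathsf{now}\,\star$. For each $m\in\mathbb N$, we can decide whether $z\in C$ is one of $0,\dots,m$ or has the form $(m+1)+z'$. By coinduction, $z=z'$ holds as soon as $z=m\Leftrightarrow z'=m$ for all $m\in\mathbb N$. Consequently, equality in $C$ is stable under double negation.

### 2.3. Distributive Laws

A *guarded law* for $T$ is a family of distributive laws $TD^\kappa\to D^\kappa T$, quantified over the clock $\kappa$. A *coinductive law* is a distributive law $TD\to DT$. We always use them in the following form.

**Theorem 2.2** ([Bec69]). *A distributive law $TD^\kappa\to D^\kappa T$ amounts to a $T$-algebra structure on $D^\kappa A$ for each $T$-algebra $A$, such that $\mathsf{now}$ is a homomorphism and $h^*$ is a homomorphism for every homomorphism $h:A\to D^\kappa B$. The same holds for $D$.*

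A guarded law induces a coinductive law [MZ25, Lemma 4.1]. By the construction of the induced law, each $\mathsf{ev}_\kappa:DA\to D^\kappa A$ is a homomorphism.

## 3. Counting Steps

Let $T$ have a coinductive law. Then $C=D1$ is a $T$-algebra, in which $t(k_1,\dots,k_n)$ is the running time of $t$ on inputs with running times $k_1,\dots,k_n$. Since $\mathsf{now}$ is a homomorphism, $t(0,\dots,0)=0$. This section works out which running times are possible.

The *support* of $y\in C^n$ is the set of $i$ with $y_i\neq0$. We write $e_J$ for the vector that is $1$ on $J$ and $0$ elsewhere, and $e_i$ for $e_{\{i\}}$. For $t\in T(n)$ and $k\in\mathbb N^n$, put
$$t\langle k\rangle=t(k_1+\mathsf{now}\,x_1,\dots,k_n+\mathsf{now}\,x_n)\in DT(n).$$

**Lemma 3.1.** *Let $t\in T(n)$ and $k\in\mathbb N^n$.*

1. *For any algebra $A$ and $y\in(DA)^n$, we have $t(k+y)=h^*(t\langle k\rangle)$, where $h(s)=s(y)$.*
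2. *If $t(k)=m\in\mathbb N$, there is an $s\in T(n)$ with $t\langle k\rangle=m+\mathsf{now}\,s$, and $t(k+y)=m+s(y)$ for all $y\in C^n$.*
3. *If $t(k+y)\in\mathbb N$ for some $y\in C^n$, then $t(k)\in\mathbb N$ and $t(k)\le t(k+y)$.*

*Proof.* The map $h:T(n)\to DA$ is a homomorphism, hence so is $h^*$. It sends $k_i+\mathsf{now}\,x_i$ to $k_i+y_i$, which proves (1).

Suppose $t(k+y)=m'\in\mathbb N$. By (1), $t\langle k\rangle$ cannot begin with $m'+1$ steps, so it equals $m+\mathsf{now}\,s$ for some $m\le m'$. Then $t(k+y')=m+s(y')$ for all $y'$, and in particular $t(k)=m$. This proves (3), and the case $y=0$ proves (2). ∎

For the rest of this section, assume that the law is induced by a guarded law. The extra information this gives is that an operation which answers immediately cannot use an input that has not yet arrived.

Say that $r\in T(n)$ *ignores* $x_i$ if $r=r[x_{n+1}/x_i]$ in $T(n+1)$. In that case $r(y)$ is independent of $y_i$ in every algebra.

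**Lemma 3.2** (Causality). *Suppose $t\langle e_i\rangle=\mathsf{now}\,r$, and let $Q$ be the proposition that $r$ ignores $x_i$. Then $\neg\neg Q$ holds. If $T$ is algebraic, then $Q$ holds.*

*Proof.* Let $A$ be an algebra and $a\in A^n$. Applying $\mathsf{ev}_\kappa$ to Lemma 3.1(1) gives
$$t(\mathsf{now}\,a_1,\dots,\delta(\mathsf{now}\,a_i),\dots,\mathsf{now}\,a_n)=\mathsf{now}\,r(a)$$
in $D^\kappa A$. If $a'$ agrees with $a$ outside position $i$, extensionality for $\triangleright^\kappa$ therefore yields
$$\triangleright^\kappa(a_i=a_i')\;\to\;r(a)=r(a'). \tag{3.1}$$
Taking $A=T(n+1)$ shows that $\triangleright^\kappa\bot\to Q$. So $\neg Q$ implies $\triangleright^\kappa\bot\to\bot$, and hence $\bot$ by guarded recursion and clock irrelevance.

Now let $T$ be algebraic. Extend its theory by a $Q$-indexed family of copies of the equation $x=y$, and let $A$ be the free model of the extension on $n+1$ generators. We prove $Q$ by guarded recursion. From $\triangleright^\kappa Q$ we get $\triangleright^\kappa(x_i=x_{n+1})$ in $A$. By (3.1), $r=r[x_{n+1}/x_i]$ in $A$.

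The relation "$a=b$ or $Q$" is a congruence on $T(n+1)$, because arities are finite. Its quotient is a model of the extended theory, so it relates any two terms that are equal in $A$. For $r$ and $r[x_{n+1}/x_i]$, both alternatives say that $Q$ holds. ∎

**Lemma 3.3.** *Let $t\in T(n)$ act on $C$.*

1. *If $k\in\mathbb N^n$ and $t(k)=t(k+e_i)\in\mathbb N$, then $t(k+e_i+y)$ is independent of $y_i$, for $y\in C^n$.*
2. *If $y\in C^n$ has support $J$, then $t(y)=0$ if and only if $t(e_J)=0$.*

*Proof.* For (1), write $t(k+y)=m+s(y)$ using Lemma 3.1(2). Then $s(e_i)=0$, so $s\langle e_i\rangle=\mathsf{now}\,r$ for some $r$, and $t(k+e_i+y)=m+r(y)$. The claim follows from Lemma 3.2, since equality in $C$ is stable under double negation.

For (2), $t(y)=0$ implies $t(e_J)=0$ by Lemma 3.1(3). Conversely, if $t(e_J)=0$, then $t(e_i)=0=t(0)$ for all $i\in J$. By (1), we can change the non-zero entries of $y$ to $1$, one at a time, without changing $t(y)$. ∎

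For $j\in J$, say that $t$ is the *$j$-th projection on $J$* if $t(y)=y_j$ for all $y\in C^n$ with support contained in $J$. The next lemma is the key to the no-go theorem.

**Lemma 3.4** (Rigidity). *Suppose that $y^{(1)},y^{(2)},\ldots\in C^n$ all have support $J$, and that $t(y^{(m)})=m$ for all $m\ge1$. Then $t$ is the $j$-th projection on $J$ for some $j\in J$.*

*Proof.* Since $t(y^{(1)})=1$, Lemma 3.1(3) gives $t(e_I)\in\{0,1\}$ for all $I\subseteq J$. If $t(e_j)=0$ for every $j\in J$, then Lemma 3.3(1) makes $t$ constant on vectors with support $J$, which is impossible. So fix $j\in J$ with $t(e_j)=1$, and put $J'=J\setminus\{j\}$.

For $i\in J'$ we have $1=t(e_j)\le t(e_j+e_i)\le1$. By Lemma 3.3(1), on vectors $y$ with support $J$ the value $t(y)$ therefore depends only on $y_j$. For $I\subseteq J'$ and $z\in C$, define
$$g_I(z)=t(e_I+ze_j),\qquad g=g_{J'},$$
where the argument has $z$ in position $j$. Writing $z_m=y^{(m)}_j$, we obtain $z_m\ne0$ and $g(z_m)=m$.

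We claim that, for $k\in\mathbb N$,
$$g_I(k+1)\in\mathbb N\quad\text{implies}\quad g_I(k)<g_I(k+1). \tag{3.2}$$
Lemma 3.1(3) gives $g_I(k)\le g_I(k+1)$. If equality held, then $g(k+1+z)$ would be independent of $z$ by Lemma 3.3(1). So $g$ would take at most $k+2$ values, whereas it takes every positive integer value. This proves (3.2).

If $z_m$ began with $m+1$ steps, Lemma 3.1(3) would give $g(m+1)\le m$, contradicting (3.2). So $z_m\in\{1,\dots,m\}$. The $z_m$ are distinct, and hence $z_m=m$ by induction. It follows that $g_I(m)\le g(m)=m$ for all $m\ge1$. Together with (3.2), this gives $g_I(m)=m$ for all $m\in\mathbb N$.

Now let $z\in C$ satisfy $g_I(z)=m\in\mathbb N$. Since $g_I(m+1)=m+1$, the element $z$ cannot begin with $m+1$ steps. So $z$ is a natural number, and $z=m$. Thus $g_I(z)=m\Leftrightarrow z=m$ for all $m\in\mathbb N$, which means $g_I(z)=z$.

Finally, $t(e_i)=g_{\{i\}}(0)=0$ for $i\in J'$. Given $y$ with support contained in $J$, Lemma 3.3(1) lets us replace each non-zero $y_i$ with $i\in J'$ by $1$. Hence $t(y)=g_I(y_j)=y_j$ for the appropriate $I$. ∎

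## 4. The No-Go Theorem

We write $\oplus$ for addition in $\mathbf 3$. For non-empty $J\subseteq\{1,\dots,n\}$ and $a\in\mathbf 3^n$, let $\pi_J(a)=\omega\prod_{j\in J}a_j$. This is $\omega$ if $J$ is contained in the support of $a$, and $0$ otherwise.

**Definition 4.1.** An operation $f:\mathbf 3^n\to\mathbf 3$ is *admissible* if
$$f(a)=\bigoplus_{j\in P}a_j\;\oplus\;\bigoplus_{J\in\mathcal N}\pi_J(a) \tag{4.1}$$
for some $P\subseteq\{1,\dots,n\}$ and some family $\mathcal N$ of non-empty subsets of $\{1,\dots,n\}$. An *admissible model* of a system is a model on $\mathbf 3$ in which every symbol is admissible.

Here $P$ and $\mathcal N$ range over decidable subsets. There are thus finitely many candidate models to check, and it is decidable whether a system has an admissible model.

**Theorem 4.2** (No-Go Theorem). *If a monad satisfies a system $E$ and has a guarded law, then $E$ has an admissible model.*

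*Proof.* Consider the propositions "$t$ is the $j$-th projection on $J$", where $t$ interprets a symbol of $E$. There are finitely many of them. Our goal is decidable, and so stable under double negation. We may therefore assume that each of these propositions is either true or false.

For such a $t$, and $a\in\mathbf 3^n$ with support $J$, define
$$\hat t(a)=\begin{cases}0&\text{if }t(e_J)=0,\\ a_j&\text{if $t$ is the $j$-th projection on }J,\\ \omega&\text{otherwise.}\end{cases}$$
The first two cases are exclusive, and $j$ is unique in the second.

We first check that $\hat t$ is admissible. Let $P$ consist of those $j$ for which $t$ is the $j$-th projection on $\{j\}$. Let $\mathcal N$ consist of the sets falling under the third case; these are non-empty because $t(0)=0$. Evaluate the right-hand side of (4.1) at a vector $a$ with support $J$.

- In the first case, $t(e_I)=0$ for all $I\subseteq J$. So $J$ contains no element of $P$ and no member of $\mathcal N$, and the value is $0$.
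- In the second case, each subset of $J$ falls under the second case if it contains $j$, and under the first otherwise. So $P\cap J=\{j\}$, no member of $\mathcal N$ lies in $J$, and the value is $a_j$.
- In the third case, $J\in\mathcal N$ and the value is $\omega$.

It remains to verify the equations. The set of sequences $b=(b_m)_{m\ge1}$ in $C$ is a model of $E$, with operations acting pointwise. Say that $b$ has

- *size $0$* if $b_m=0$ for all $m$;
- *size $1$* if $b_m=m$ for all $m$;
- *size $\omega$* if $b_m\ne0$ for all $m$ and $b$ does not have size $1$.

A sequence has at most one size, and each size occurs.

Suppose that $b^1,\dots,b^n$ have sizes $a_1,\dots,a_n$. We claim that $t(b^1,\dots,b^n)$ has size $\hat t(a)$. Every vector $(b^1_m,\dots,b^n_m)$ has the same support $J$ as $a$. In the first case of the definition of $\hat t$, the claim is Lemma 3.3(2). In the second, $t(b^1,\dots,b^n)=b^j$. In the third, all entries of the result are non-zero by Lemma 3.3(2), and the result does not have size $1$ by Lemma 3.4.

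The claim extends to all terms by induction. Given an equation of $E$ and a valuation in $\mathbf 3$, choose sequences of the corresponding sizes. The two sides evaluate to the same sequence, so they have the same value in $\mathbf 3$. ∎

**Corollary 4.3.** *Every non-trivial idempotent system is forbidden.*

*Proof.* If the operation (4.1) maps $(1,\dots,1)$ to $1$, then $\mathcal N$ is empty and $P$ is a singleton. So idempotent admissible operations are projections. ∎

The system (1.1) is one instance. Others are the *Mal'cev* equations $m(x,y,y)=x=m(y,y,x)$, the majority equations, and idempotence together with invariance under cyclic permutation of $n\ge2$ arguments. For example, groups and modules have no guarded law, because $xy^{-1}z$ is a Mal'cev operation.

Theorem 4.2 also applies where Corollary 4.3 does not.

**Example 4.4** (State). The state monad for one bit has a lookup operation $\ell$ and updates $u_0,u_1$, with
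$$\ell(x,x)=x,\quad \ell(u_0x,u_1x)=x,\quad u_i\,\ell(x_0,x_1)=u_ix_i,\quad u_iu_jx=u_jx.$$
In an admissible model $\ell$ is a projection, say onto $x_0$. Then $u_0$ is the identity and $u_1$ is constant, which contradicts $u_1u_0x=u_0x$. So this system is forbidden.

On the other hand, the idempotent operations of this monad only read the state. Fixing the state turns them into projections, so the monad satisfies no non-trivial idempotent system.

## 5. The Go Theorem

We now prove the converse of Theorem 4.2 by constructing a guarded law for the monad of admissible operations. Running the arguments of $\oplus$ in sequence will not do, because $x\oplus x$ and $x\oplus x\oplus x$ would take different amounts of time. Instead, we double any argument that is kept waiting.

Write $2x$ for $x\oplus x$, and similarly for other multiples. For a commutative monoid $A$, define $0=\mathsf{now}\,0$ in $D^\kappa A$, and define $\oplus$ by guarded recursion:
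$$\begin{aligned}
\mathsf{now}\,a\oplus\mathsf{now}\,b&=\mathsf{now}(a\oplus b),\\
\mathsf{step}^\kappa d\oplus\mathsf{now}\,b=\mathsf{now}\,b\oplus\mathsf{step}^\kappa d&=\mathsf{step}^\kappa(\lambda\alpha.\,d[\alpha]\oplus\mathsf{now}(2b)),\\
\mathsf{step}^\kappa d\oplus\mathsf{step}^\kappa d'&=\infty.
\end{aligned}$$

**Lemma 5.1.** *These clauses define a guarded law for commutative monoids. For all $y\in D^\kappa A$, we have $\infty\oplus y=\infty$ and*
$$\mathsf{step}^\kappa d\oplus y=\mathsf{step}^\kappa(\lambda\alpha.\,d[\alpha]\oplus2y). \tag{5.1}$$

*Proof.* Commutativity holds by definition. The equations $y\oplus0=y$ and $\infty\oplus y=\infty$ follow directly by guarded recursion. Equation (5.1) is the definition if $y$ is a value. If $y$ is a step, then $2y=\infty$ and both sides are $\infty$.

A sum of three elements, at least two of which are steps, is $\infty$ under either bracketing. By commutativity, the other cases of associativity reduce to $(x\oplus b)\oplus c=x\oplus(b\oplus c)$ for values $b,c$. This holds in $A$ if $x$ is a value. If $x$ is a step, it follows by guarded recursion from $2b\oplus2c=2(b\oplus c)$.

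Clearly $\mathsf{now}$ is a homomorphism. Let $h:A\to D^\kappa B$ be a homomorphism. Then $h^*$ preserves $0$ and sums of values. For the remaining sums, (5.1) and guarded recursion give
$$h^*(\mathsf{step}^\kappa d\oplus y)=\mathsf{step}^\kappa(\lambda\alpha.\,h^*(d[\alpha])\oplus2h^*y)=h^*(\mathsf{step}^\kappa d)\oplus h^*y.\qquad∎$$

**Definition 5.2.** Let $K$ be the free model monad of the following theory with symbols $0,\oplus,\otimes$, where $\otimes$ binds more tightly than $\oplus$.

- (K1) $0$ and $\oplus$ form a commutative monoid.
- (K2) $\otimes$ is commutative and associative, distributes over $\oplus$, and satisfies $x\otimes0=0$.
- (K3) $x\otimes x=2x$.
- (K4) $2(x\otimes y)=x\otimes y$.
- (K5) $3x=2x$.
- (K6) $2x\oplus x\otimes y=2x$.
- (K7) $x\oplus y\oplus x\otimes y=x\oplus y$.

The set $\mathbf 3$ is a model of this theory, with $x\otimes y=\omega xy$. The term $\Pi_J=2\bigotimes_{j\in J}x_j$ denotes $\pi_J$, so every admissible operation is denoted by a term.

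**Lemma 5.3.** *Two terms that denote the same operation on $\mathbf 3$ are equal in $K$.*

*Proof.* By (K1) and (K2), every term equals a sum of products of variables. By (K3) and (K4), $x\otimes x=2x$ and $x\otimes x\otimes y=x\otimes y$. So a product with at least two factors equals $\Pi_J$, where $J$ is its set of variables. Collecting repeated summands by (K5), we reach the form
$$\bigoplus_{j\in P}x_j\oplus\bigoplus_{J\in\mathcal N}\Pi_J,\qquad\text{with }\{j\}\notin\mathcal N\text{ for }j\in P.$$
By (K7), we may add to $\mathcal N$ all two-element subsets of $P$. By (K6), we may then close $\mathcal N$ under supersets.

The resulting expression takes the value $\omega$ at $e_J$ exactly when $J\in\mathcal N$. It takes the value $1$ at $e_j$ exactly when $j\in P$. So the operation on $\mathbf 3$ determines both $P$ and $\mathcal N$. ∎

**Proposition 5.4.** *The monad $K$ has a guarded law.*

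*Proof.* Let $A$ be a $K$-algebra. Define $0$ and $\oplus$ on $D^\kappa A$ as above. Put $\mathsf{now}\,a\otimes\mathsf{now}\,b=\mathsf{now}(a\otimes b)$, and
$$p\otimes y=y\otimes p=2y\qquad\text{for every step }p.$$
If $y$ is also a step, this is consistent because $2y=\infty=2p$. Lemma 5.1 gives (K1). The other axioms hold on values, so we consider the cases involving a step $p$.

For (K3) and (K5), both sides are $\infty$. Hence $4y=2y$ throughout $D^\kappa A$, which gives (K4). In (K6), both sides are $\infty$ if $x$ is a step, and the left side is $4x=2x$ if $y$ is a step. For (K7), let $p=\mathsf{step}^\kappa d$. By (K5) and (5.1),
$$p\oplus y\oplus p\otimes y=p\oplus2y=\mathsf{step}^\kappa(\lambda\alpha.\,d[\alpha]\oplus4y)=p\oplus y.$$

For (K2), commutativity and $p\otimes0=0$ are immediate. Distributivity follows from
$$p\otimes(y\oplus z)=2y\oplus2z,\qquad x\otimes(p\oplus z)=2x=2x\oplus x\otimes z,$$
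where the last equality is (K6). Distributivity and (K4) give $(2y)\otimes z=2(y\otimes z)=y\otimes z$. So if one of three factors is a step, both bracketings equal the product of the other two. This proves associativity.

Finally, let $h:A\to D^\kappa B$ be a homomorphism. Then $h^*$ preserves $0$ and $\oplus$ by Lemma 5.1, and it preserves products of values. Since $h^*p$ is a step, we also have
$$h^*(p\otimes y)=2h^*y=h^*p\otimes h^*y.\qquad∎$$

**Theorem 5.5** (Main Theorem). *For a system $E$, the following are equivalent.*

1. *Some monad satisfying $E$ has a guarded law.*
2. *$E$ has an admissible model.*
3. *$K$ satisfies $E$.*

*In particular, it is decidable whether $E$ is forbidden. An idempotent system is forbidden if and only if it is non-trivial.*

*Proof.* Theorem 4.2 shows that (1) implies (2). Given (2), choose terms denoting the admissible operations. They satisfy $E$ in $K$ by Lemma 5.3, which gives (3). Proposition 5.4 shows that (3) implies (1). The last assertion follows from Corollary 4.3, since projections are admissible. ∎

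**Example 5.6.** Add to the commutative monoid axioms the equation $mx=m'x$, where $m<m'$. The only admissible constant is $0$, and the only admissible binary operation with unit $0$ is $\oplus$. So this system is forbidden exactly when $m\le1$. In particular, $2x=x$ is an obstruction, but the unbalanced equation $3x=2x$ is not.

## 6. Individual Monads

Theorem 5.5 concerns all monads satisfying a system. We now ask whether one given monad has a law. We answer this exactly in three settings, and then show that the general problem is undecidable.

### 6.1. Laws That Only Count Steps

Under the law for $K$, delaying an input can change the result. In applications one will often want to exclude this.

**Definition 6.1.** A guarded law is *transparent* if for all $t\in T(n)$ and all $i$ there is a number $w_i(t)\in\mathbb N$ with $t\langle e_i\rangle=w_i(t)+\mathsf{now}\,t$.

Any law whose operations on $DA$ respect weak bisimilarity is transparent, since $t\langle e_i\rangle$ is then weakly bisimilar to $\mathsf{now}\,t$.

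A *weighting* of a signature assigns a positive integer to each argument position of each symbol. An occurrence of a variable in a term is weighted by the product of the weights on its path from the root. Let $\mathrm{wt}_i(s)$ be the sum of these products over all occurrences of $x_i$ in $s$. A theory is *weight-balanced* if it has a weighting such that $\mathrm{wt}_i(s)=\mathrm{wt}_i(s')$ for each of its equations $s=s'$ and all $i$.

Balanced theories are the case where all weights are $1$. The equation $u(u(x))=x*x$ is not balanced, but it is weight-balanced with all weights equal to $2$.

**Theorem 6.2.** *An algebraic monad has a transparent guarded law if and only if it is presented by a weight-balanced theory.*

*Proof.* Suppose first that the law is transparent. Lemma 3.1(1) gives $t(e_i+y)=w_i(t)+t(y)$. So $t$ acts on $\mathbb N^n\subseteq C^n$ as $k\mapsto\sum_iw_i(t)k_i$.

If $w_i(t)=0$, then $t$ ignores $x_i$ by Lemma 3.2. Let $X$ be the set of the other variables. In $DT(X)$, apply $t$ to $\infty$ in position $i$ and to $\mathsf{now}\,x_j$ in each other position $j$. The image of the result in $C$ is $0$ by Lemma 3.3(2), so the result is $\mathsf{now}\,s$ for some $s\in T(X)$. Hence $t=t[s/x_i]$ comes from an operation of smaller arity.

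Take as symbols all operations $t$ for which every $w_i(t)$ is positive, with these numbers as weights. Take as equations all equations between terms in these symbols that hold in $T$. By induction on arity, every operation of $T$ is denoted by a term, so this theory presents $T$. A term $s$ acts on $\mathbb N^n$ as $k\mapsto\sum_i\mathrm{wt}_i(s)k_i$. The theory is therefore weight-balanced.

For the converse, we slow down the sequential lifting of [MZ25, Definition 5.2 and Lemma 5.3]. That lifting extends each symbol $\sigma$ from values to an operation $\sigma^{\mathrm{seq}}$ on $D^\kappa A$ which satisfies, in every argument position,
$$\sigma^{\mathrm{seq}}(\dots,\mathsf{step}^\kappa d,\dots)=\mathsf{step}^\kappa(\lambda\alpha.\,\sigma^{\mathrm{seq}}(\dots,d[\alpha],\dots)).$$
For $w\ge1$, define $L_w$ to fix values and to satisfy $L_w(\mathsf{step}^\kappa d)=\mathsf{step}^\kappa(\lambda\alpha.\,\delta^{w-1}L_w(d[\alpha]))$. Interpret a symbol $\sigma$ with weights $w_1,\dots,w_n$ by
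$$\sigma(y)=\sigma^{\mathrm{seq}}(L_{w_1}y_1,\dots,L_{w_n}y_n).$$

We claim that whenever $x_i$ occurs in a term $s$,
$$s(\dots,\mathsf{step}^\kappa d,\dots)=\mathsf{step}^\kappa\bigl(\lambda\alpha.\,\delta^{\mathrm{wt}_i(s)-1}s(\dots,d[\alpha],\dots)\bigr), \tag{6.1}$$
with the displayed argument in position $i$. For variables, and for a symbol applied to distinct variables, this follows from the definitions. In particular, a $\delta$ in position $l$ of $\sigma$ can be moved outside as $\delta^{w_l}$.

Now let $s=\sigma(s_1,\dots,s_n)$. Apply the induction hypothesis to one $s_j$ containing $x_i$, and move the resulting $\mathsf{step}^\kappa$ outside $\sigma$. After its tick, the other occurrences of $\mathsf{step}^\kappa d$ equal $\delta(d[\alpha])$. So the induction hypothesis lets us move all remaining delays outside as well. Their total is $\sum_lw_l\,\mathrm{wt}_i(s_l)-1$, which proves (6.1).

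The two sides of a weight-balanced equation contain the same variables, agree on values and satisfy the same recursion (6.1). They are therefore equal by guarded recursion. For a homomorphism $h$, the same argument shows that $h^*(\sigma(y))=\sigma(h^*y_1,\dots,h^*y_n)$. So we have a guarded law, and it is transparent by (6.1). ∎

### 6.2. Flat Idempotent Theories

A system is *flat* if each side of each equation contains at most one occurrence of an operation symbol. The system (1.1) and the Mal'cev equations are examples. For flat idempotent systems, the obstruction of Corollary 4.3 is the only one.

**Theorem 6.3.** *The free model monad of a flat idempotent system has a guarded law if and only if the system is trivial.*

*Proof.* Necessity follows from Theorem 5.5. For sufficiency, fix a two-element model in which each symbol $\sigma$ is the projection onto a position $p(\sigma)$.

Let $A$ be any model. For $y\in D^\kappa A$ and $a\in A$, let $y|a$ be $b$ if $y=\mathsf{now}\,b$, and $a$ if $y$ is a step. Writing $p=p(\sigma)$, define
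$$\sigma(y_1,\dots,y_n)=\begin{cases}y_p&\text{if $y_p$ is a step},\\ \mathsf{now}\,\sigma(y_1|a,\dots,y_n|a)&\text{if }y_p=\mathsf{now}\,a.\end{cases}$$
This makes $\mathsf{now}$ a homomorphism.

The two sides of an equation of the system project onto the same variable $v$. Let $\rho$ be a valuation in $D^\kappa A$. If $\rho(v)$ is a step, both sides evaluate to $\rho(v)$. If $\rho(v)=\mathsf{now}\,a$, flatness ensures that each side evaluates to $\mathsf{now}$ of its value in $A$ under $x\mapsto\rho(x)|a$. So the equation holds in $D^\kappa A$.

Let $h:A\to D^\kappa B$ be a homomorphism. If $y_p$ is a step, then $h^*(\sigma(y))$ and $\sigma(h^*y_1,\dots,h^*y_n)$ both equal $h^*y_p$. If $y_p=\mathsf{now}\,a$, we must compare
$$\sigma(h(y_1|a),\dots,h(y_n|a))\quad\text{and}\quad\sigma(h^*y_1,\dots,h^*y_n).$$
Both have $h(a)$ in position $p$, so they agree if $h(a)$ is a step. If $h(a)=\mathsf{now}\,b$, they agree because $h(y_i|a)|b=(h^*y_i)|b$, by cases on $y_i$. ∎

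In particular, the theory of one idempotent binary operation has a guarded law. So commutativity cannot simply be dropped from (1.1).

### 6.3. Semimodules

Let $M_S$ be the free model monad for left semimodules over a semiring $S$. We write $\oplus$ for semimodule addition.

**Lemma 6.4.** *If $M_S$ has a guarded law, then*

1. *$1\ne0$ in $S$;*
2. *a product of two non-zero elements is non-zero;*
3. *a sum of two non-zero elements is neither $0$ nor $1$.*

*Proof.* The semimodule $C$ has distinct elements, which gives (1).

Let $s\neq0$, and suppose that $s$ maps the conatural number $1$ to $0$. Then the operation $t(x)=sx$ has $t\langle e_1\rangle=\mathsf{now}\,r$, where $r$ ignores its variable by Lemma 3.2. So $r(y)=r(0)=0$ in every semimodule. By Lemma 3.1(1), $s$ annihilates every step in $DS$.

Take the step $p=1+\mathsf{now}\,0$ and the value $b=\mathsf{now}\,1$ in $DS$. Their sum is a step, because its image in $C$ is $1\oplus0=1$. Therefore
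$$0=s(p\oplus b)=sp\oplus sb=\mathsf{now}\,s,$$
a contradiction. By Lemma 3.3(2), non-zero scalars thus map non-zero elements of $C$ to non-zero elements. This proves (2).

For non-zero $s$ and $s'$, let $t(x_1,x_2)=sx_1\oplus s'x_2$. Both $t(e_1)$ and $t(e_2)$ are non-zero in $C$. If $s+s'=0$, then $t(1,1)=0$, contradicting Lemma 3.1(3). If $s+s'=1$, then $t(m,m)=m$ for all $m$. Lemma 3.4 then makes $t$ a projection on $C$, so one of $t(e_1)$ and $t(e_2)$ is zero. This proves (3). ∎

**Theorem 6.5.** *Let $S$ be a commutative semiring in which being zero and being invertible are decidable. Then $M_S$ has a guarded law if and only if conditions (1)–(3) of Lemma 6.4 hold.*

*Proof.* Assume the conditions, and call a scalar *large* if it is neither zero nor invertible. A sum of two non-zero scalars is large: if it were invertible, dividing by it would contradict (3). The product of a large scalar and a non-zero scalar is large, by (2) and commutativity.

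Give $D^\kappa A$ the monoid structure of Lemma 5.1. Put $s\cdot\mathsf{now}\,a=\mathsf{now}(sa)$, and for a step $p$ put
$$s\cdot p=\begin{cases}0&\text{if }s=0,\\ D^\kappa(a\mapsto sa)(p)&\text{if $s$ is invertible},\\ \infty&\text{if $s$ is large.}\end{cases}$$
The scalars $0$ and $1$ act as required, and every scalar fixes $0$. Invertible scalars act additively, because $D^\kappa$ preserves monoid homomorphisms by Lemma 5.1. For large $s$, both $s(p\oplus y)$ and $sp\oplus sy$ are $\infty$.

The laws $(s+s')p=sp\oplus s'p$ and $(ss')p=s(s'p)$ are immediate if either scalar is zero, so let both be non-zero. Both sides of the first law are then $\infty$. The second law is functoriality if both scalars are invertible, and otherwise both of its sides are $\infty$.

Let $h:A\to D^\kappa B$ be a homomorphism. Then $h^*$ is a monoid homomorphism by Lemma 5.1, and it commutes with scalars on values. On steps, it commutes with zero because $h^*0=0$, and with invertible scalars by naturality of Kleisli extension. It commutes with large scalars because it preserves steps and $\infty$. ∎

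**Example 6.6.** There are guarded laws for semimodules over $\mathbb N$, over $\mathbb N[X]$, and over $\mathbb N/(m=m')$ with $2\le m<m'$. There are none for rings, the Booleans, the non-negative rationals or $\mathbb N\times\mathbb N$.

In the last case, the first projection induces a monad morphism to the multiset monad, which has a guarded law. So $M_{\mathbb N\times\mathbb N}$ satisfies no forbidden system, although it has no law.

### 6.4. Undecidability

By the Novikov–Boone theorem, there is a finitely presented group $G$ for which no algorithm decides whether a word in the generators and their inverses equals $1$ [Nov55, Boo59].

**Theorem 6.7.** *From a word $w$ in $G$, one can compute a system whose free model monad has a transparent guarded law if $w=1$, and no guarded law if $w\ne1$. Hence it is undecidable whether the free model monad of a system has a guarded law.*

*Proof.* Start with the theory of commutative monoids. Add unary symbols for the generators of $G$, for their inverses, and for one further letter $z$, each preserving $0$ and $\oplus$. Impose the inverse laws, the relations of $G$, and
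$$z(z(x))=z(x),\qquad z(w(z(x)))=0.$$
The models are the semimodules over the semiring $S_w$ with these generators and relations.

If $w=1$, then $z(x)=0$ is derivable. We can therefore remove $z$ and its equations without changing the monad. The remaining equations are balanced, so Theorem 6.2 gives a transparent law.

If $w\ne1$, consider the subsets of $G$ under union. Let $G$ act by left translation, and put $z(U)=U\cap\{1\}$. This is a model, and neither $z$ nor $w$ annihilates $\{1\}$. So $z$ and $w$ are non-zero in $S_w$, whereas $zwz=0$. By Lemma 6.4(2), there is no guarded law. ∎

## 7. The Coinductive Delay Monad

For coinductive laws, causality can fail [MZ25, Example 6.5]. Lemma 3.1 still applies, however, so running times are monotone. This is already an obstruction.

**Theorem 7.1.** *If a monad with a coinductive law satisfies an idempotent system, then that system has a model on $\{0,1\}$ by monotone operations.*

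*Proof.* If $t$ is idempotent, then $t(1,\dots,1)=1$ in $C$. By Lemma 3.1(3), $t$ maps $\{0,1\}^n$ into $\{0,1\}$ and is monotone there. ∎

**Corollary 7.2.** *A monad with a Mal'cev operation has no coinductive law. This applies to groups, rings, modules and Boolean algebras. It also applies to the continuation monad $\mathcal CX=(X\to R)\to R$ whenever $R$ has decidable equality or carries a group structure.*

*Proof.* A monotone Mal'cev operation would satisfy $1=m(1,0,0)\le m(1,1,0)=0$. The algebraic examples all have a group operation among their terms.

The $n$-ary operations of $\mathcal C$ are the functions $R^n\to R$, with substitution given by composition. So it suffices to find a Mal'cev operation on $R$. In a group, take $xy^{-1}z$. With decidable equality, take $z$ if $x=y$ and $x$ otherwise. ∎

On classical sets, monotonicity accounts for all the equational obstructions. Write $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, so that $DX=(\mathbb N\times X)+\{\infty\}$ and $C=\overline{\mathbb N}$.

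**Theorem 7.3.** *In classical set theory, a system $E$ is satisfied by some monad with a law $TD\to DT$ if and only if it has a model on $\overline{\mathbb N}$ by monotone operations with $f(0,\dots,0)=0$. For idempotent $E$, this holds if and only if $E$ has a model on $\{0,1\}$ by monotone operations.*

*Proof.* Put $\infty+y=\infty$. The proof of Lemma 3.1(1) then works for all $k\in\overline{\mathbb N}^n$. It shows that $t(k)\le t(k+l)$ for all $k,l\in\overline{\mathbb N}^n$, which gives necessity.

For sufficiency, consider the theory whose symbols are all monotone operations on $\overline{\mathbb N}$ that preserve $0$, and whose equations are all identities between them. We construct a law for its free model monad.

For such an operation $f$ and $k\in\overline{\mathbb N}^n$, put $f^k(l)=f(k+l)-f(k)$ if $f(k)$ is finite, and $f^k=0$ otherwise. Then $f^k$ is again a symbol. It is independent of $l_i$ when $k_i=\infty$, and $f(k+l)=f(k)+f^k(l)$. We also have $f^0=f$, and
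$$(f\circ(g_1,\dots,g_m))^k=f^{g(k)}\circ(g_1^k,\dots,g_m^k),\qquad (f^k)^l=f^{k+l}, \tag{7.1}$$
provided that $f(g(k))$, respectively $f(k+l)$, is finite.

A model $A$ is non-empty because there is a constant. So $DA$ is $\overline{\mathbb N}\times A$ with all pairs $(\infty,a)$ identified. Define
$$f\bigl((k_1,a_1),\dots,(k_n,a_n)\bigr)=\bigl(f(k),f^k(a)\bigr).$$
This respects the identification, and projections act as projections. By the first identity in (7.1), it respects composition, so $DA$ is a model. The maps $\mathsf{now}$ and $Dh$, for $h$ a homomorphism, are homomorphisms. The multiplication $(k,(l,a))\mapsto(k+l,a)$ is one by the second identity in (7.1). Beck's theorem now gives the law.

Finally, let $E$ be idempotent. Necessity of the Boolean condition is proved as in Theorem 7.1. Conversely, monotone idempotent Boolean operations are given by terms in $\min$ and $\max$. The chain $\overline{\mathbb N}$ satisfies the same lattice identities as $\{0,1\}$, so these terms give the required model on $\overline{\mathbb N}$. ∎

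## 8. Related Work

The closest work is that of Møgelberg and Zwart [MZ25], which builds on the guarded powerdomains of Møgelberg and Vezzosi [MV21]. Two ideas in Section 3 come from [MZ25]. Their Lemma 6.1 uses naturality and the multiplication of $D$ to extract the operations that remain after a step; Lemma 3.1 does this for arbitrary operations and delays. Their proof of Theorem 6.6 uses guarded recursion to show that delayed inputs cannot be observed, and this is the origin of Lemma 3.2. The sufficiency half of Theorem 6.2 is a weighted version of their Theorem 5.7.

Møgelberg [Møg25] studies how results proved in CCTT, including results about distributive laws, transfer to classical sets. We have not needed this transfer, since Theorem 7.3 has a direct proof.

### Related Work on Distributive Laws and Interpretability

Zwart and Marsden [ZM22] prove general no-go theorems for pairs of algebraic monads. On the positive side, Manes and Mulry [MM07] construct canonical laws from linear equations. Fujii, Tsai, Montacute and Hasuo [FTMH26] generalise such constructions by keeping track of the structural rules that a theory uses. Parlant et al. [PRSW20] analyse which equations the canonical lifting along a monoidal monad preserves, and prove an undecidability result for that problem. Theorems 5.5 and 6.7 differ in that they concern all possible laws.

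Comparing systems by whether one can be satisfied in another is the interpretability order of universal algebra [GT84]. Non-trivial idempotent systems are the subject of Taylor's work [Tay77], and in that terminology Corollary 4.3 excludes every monad with a Taylor term. Valeriote and Willard [VW14] show that the idempotent conditions which fail in distributive lattices characterise congruence $n$-permutability for some $n$. These are the conditions excluded by Theorem 7.1. The semiring $\{0,1,\omega\}$ is familiar from McBride's work on counting variable uses in type theory [McB16].

## 9. Conclusion and Future Work

We have determined which finite systems of equations prevent a monad from distributing over delay.

- For the guarded delay monad, they are exactly the systems with no admissible model on $\{0,1,\omega\}$. The monad $K$ satisfies all the others and has a law.
- For the coinductive delay monad on classical sets, they are exactly the systems with no monotone, zero-preserving model on $\overline{\mathbb N}$.
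- For an individual algebraic monad, transparent guarded laws exist exactly when there is a weight-balanced presentation. Existence of a guarded law is undecidable for finitely presented theories.

We have not characterised arbitrary guarded laws for individual monads outside the classes of Theorems 6.3 and 6.5. By Theorem 6.7, no general characterisation can be effective, but other classes, such as commutative monads, may have simple criteria.

The construction in Theorem 7.3 tests whether an input diverges, so it is not constructive. We do not know which systems are satisfied by monads with a coinductive law definable in CCTT.
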